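\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\fl}{\mathfrak{L}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Heat kernel bounds via barriers]{A short proof of the heat kernel bounds for Hardy operators in angular momentum channels}
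\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the sharp heat kernel bounds of Bogdan and Merz for $(-\Delta)^{\alpha/2}-\kappa|x|^{-\alpha}$ in a fixed angular momentum channel. One pair of explicit, time-independent barriers covers repulsive, attractive, and critical potentials. No earlier estimate for the heat kernel of a Hardy operator is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Let $d\in\N$, $\alpha\in(0,2]$, and $\kappa\in\R$. The Hardy operator $(-\Delta)^{\alpha/2}-\kappa|x|^{-\alpha}$ in $L^2(\R^d)$ is homogeneous and commutes with rotations. It therefore acts separately in each \emph{angular momentum channel}, that is, on the functions
\[
  [u]_{\ell,m}(x):=u(|x|)\,|x|^\ell\,Y_{\ell,m}(x/|x|),\qquad u\in L^2(\R_+,r^{d+2\ell-1}dr).
\]
Here $\R_+=(0,\infty)$, and $Y_{\ell,m}$ is a normalized spherical harmonic of degree $\ell\in L_d$, where $L_1=\{0,1\}$ and $L_d=\N_0$ for $d\geq2$. Throughout, we put
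\[
  n:=d+2\ell,\qquad \zeta:=(n-1)/2,
\]
and assume $\alpha<n$. The coupling constant is written as
\begin{equation}\label{eq:kappa}
  \kappa=\Phi(\eta):=\frac{2^\alpha\,\Gamma(\frac{\eta+\alpha}2)\,\Gamma(\frac{n-\eta}2)}{\Gamma(\frac\eta2)\,\Gamma(\frac{n-\eta-\alpha}2)},
  \qquad -S<\eta\leq\frac{n-\alpha}2,
\end{equation}
with $S=\alpha$ for $\alpha<2$. For $\alpha=2$ we have $S=\infty$ and $\Phi(\eta)=\eta(n-2-\eta)$. This produces every $\kappa\leq\kappa_{\rm c}:=\Phi(\frac{n-\alpha}2)$, and $\kappa_{\rm c}$ is the sharp Hardy constant of the channel \cite{Yafaev}.

Let $\cl_{\kappa,\ell}$ denote the radial part of the Hardy operator, acting in $L^2(\R_+,r^{n-1}dr)$. We use the self-adjoint realization chosen by Bogdan and Merz \cite{BM}. To describe it, let $\fl_\mu$, $\mu\geq1/2$, be the Friedrichs extension of $-\frac{d^2}{dr^2}-\frac{2\mu}r\frac d{dr}$ from $C_c^\infty(\R_+)$ in $L^2(\R_+,r^{2\mu}dr)$. Its heat kernel is the classical Bessel kernel \cite{BS,MNS}
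\begin{equation}\label{eq:bessel}
  p_\mu^{(2)}(t,r,s):=\frac{(rs)^{1/2-\mu}}{2t}\exp\Big(-\frac{r^2+s^2}{4t}\Big)I_{\mu-1/2}\Big(\frac{rs}{2t}\Big),
\end{equation}
and we keep this notation for all $\mu\geq0$. If $\alpha=2$, then $\cl_{\kappa,\ell}:=r^{-\eta}\fl_{\zeta-\eta}r^{\eta}$. If $\alpha<2$, let $p_\zeta^{(\alpha)}$ arise from $p_\zeta^{(2)}$ by $\frac\alpha2$-stable subordination, and let $\nu_\zeta(r,s):=\lim_{t\to0}p_\zeta^{(\alpha)}(t,r,s)/t$ for $r\neq s$. Then $\cl_{\kappa,\ell}$ is the operator of the form
\begin{equation}\label{eq:radialform}
  \ci_{\zeta,\eta}[u]:=\frac12\int_0^\infty\!\!\int_0^\infty|r^\eta u(r)-s^\eta u(s)|^2\,\nu_\zeta(r,s)\,(rs)^{2\zeta-\eta}\,dr\,ds
\end{equation}
on its maximal domain. Remark~\ref{friedrichs} explains why this is the Friedrichs realization of the Hardy operator in the channel.

We prove the following result, which is \cite[Theorem~1.1]{BM}.

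\begin{theorem}\label{main}
  Let $d\in\N$, $\ell\in L_d$, $\alpha\in(0,2]\cap(0,n)$, and let $\eta$ and $\kappa$ be as in \eqref{eq:kappa}. Put $W_t(r):=(1\wedge rt^{-1/\alpha})^{-\eta}$. Then $\me{-t\cl_{\kappa,\ell}}$ has a kernel with respect to $s^{n-1}ds$ which is jointly continuous in $r,s,t>0$. For $\alpha<2$ and all $r,s,t>0$,
  \begin{align}
    \label{eq:main1}
    \me{-t\cl_{\kappa,\ell}}(r,s)&\sim W_t(r)\,W_t(s)\,\me{-t\cl_{0,\ell}}(r,s),\\
    \label{eq:main2}
    \me{-t\cl_{0,\ell}}(r,s)&\sim\frac{t}{|r-s|^{1+\alpha}(r+s)^{n-1}+t^{\frac{1+\alpha}\alpha}(t^{\frac1\alpha}+r+s)^{n-1}}.
  \end{align}
  For $\alpha=2$ and all $r,s,t>0$,
  \begin{gather}
    \label{eq:main3}
    \me{-(t/2)\cl_{0,\ell}}(r,s)\lesssim\frac{\me{-t\cl_{\kappa,\ell}}(r,s)}{W_t(r)\,W_t(s)}\lesssim\me{-2t\cl_{0,\ell}}(r,s),\\
    \label{eq:main4}
    \me{-t\cl_{0,\ell}}(r,s)\sim t^{-1/2}(rs+t)^{-(n-1)/2}\exp\Big(-\frac{(r-s)^2}{4t}\Big).
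  \end{gather}
\end{theorem}

Here $f\lesssim g$ stands for $f\leq Cg$ with $C$ depending only on $n,\alpha,\eta$, and $f\sim g$ for $f\lesssim g\lesssim f$. Any further dependence is shown by a subscript. In view of \eqref{eq:main4}, the bounds \eqref{eq:main3} express comparability up to the constant in the Gaussian factor, which is denoted by $\asymp$ in \cite{BM}.

\subsection*{Earlier work and the present proof}

For $\alpha<2$, the proof in \cite{BM} identifies \eqref{eq:radialform} with the form of a semigroup constructed by Bogdan, Jakubowski, and Merz \cite{BJM}, and takes the pointwise bounds from that paper. It also relies on the ground state representation in \cite{BMgs}. The bounds in \cite{BJM} come from an integral analysis of Duhamel's formula, which involves the invariance of $r^{-\eta}$ and 3G inequalities. They hold for non-integer $n$ as well; this is not part of Theorem~\ref{main}, and we do not treat it.

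On the whole Euclidean space, the corresponding bounds (Theorem~\ref{whole} below) are due to Bogdan, Grzywny, Jakubowski, and Pilarczyk \cite{BGJP} for $\kappa>0$, and to Jakubowski and Wang \cite{JW} and Cho, Kim, Song, and Vondra\v cek \cite{CKSV} for $\kappa<0$. See also \cite{KSS} for the method of desingularizing weights. Recently, Jakubowski and Szczypkowski \cite{JS} simplified the invariance step of the integral analysis.

We first observe that $\cl_{\kappa,\ell}$ is the Hardy operator of $\R^n$ restricted to radial functions. This shift of dimension is a form of Bochner's relation; for the fractional Laplacian, see \cite[Proposition~3]{DKK}. Quoting \cite{BGJP,JW} at this point would only move the difficulty, so we prove the bounds in $\R^n$ anew, and this is the main simplification.

The idea is to build the off-diagonal decay into a supersolution and a subsolution of the stationary equation. Both are comparable to the claimed estimate for the kernel at time one. The Chapman--Kolmogorov equation, averaged over the intermediate time, turns them into pointwise bounds. Continuity then follows from scaling and rotation invariance. We need no invariant function, no 3G, Nash, or Harnack inequality, and no additional argument for $\kappa=\kappa_{\rm c}$.

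Several ingredients are borrowed. Barriers made of two powers are a standard tool for exit and survival probabilities \cite{BBC,CKSV}. Lemma~\ref{core} combines the ground state representation of \cite{FLS,FS} with a cutoff argument like those in \cite[Section~5]{BGJP} and \cite[Section~4]{BM}. The splitting of the potential in Subsection~\ref{ss:upper} comes from \cite{BGJP}, and the absorption argument there is a relative of the self-improving estimates in \cite{JW}. Deriving lower bounds from the mass away from the origin is also in the spirit of these two papers, and H\"older's inequality is a classical device for Feynman--Kac kernels. For $\alpha=2$ we argue as in \cite{MNS,BM}.

\subsection*{Organization and notation}

Section~\ref{s:framework} transfers the problem to $\R^n$, and Section~\ref{s:kernel} introduces the Feynman--Kac kernel. In Section~\ref{s:forms} we identify it with the heat kernel and construct the barriers. Section~\ref{s:proof} contains the pointwise estimates and the proof of Theorem~\ref{main}.

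Except in Subsection~\ref{ss:two}, we assume $\alpha<2$. Functions are real-valued. We write $B_R$ for the open ball of radius $R$ about $0\in\R^n$, $e_1$ for the first basis vector, and $\ct:=C_c^\infty(\R^n\setminus\{0\})$. We fix a smooth function $\chi$ with $\one_{B_{1/2}}\leq\chi\leq\one_{B_1}$ and put
\begin{gather*}
  h_\gamma(x):=|x|^{-\gamma},\qquad h:=h_\eta,\qquad V:=\kappa h_\alpha,\qquad W(x):=(1\wedge|x|)^{-\eta},\\
  \phi(x):=(1+|x|^2)^{-(n+\alpha)/2},\qquad \phi_y(x):=\phi(x-y).
\end{gather*}

\section{The framework}\label{s:framework}

\subsection{Preliminaries}

Let $\nu(x)=c_{n,\alpha}|x|^{-n-\alpha}$ be the jump kernel of the fractional Laplacian in $\R^n$. The form
\[
  \ce[u]:=\frac12\iint(u(x)-u(y))^2\nu(x-y)\,dx\,dy=\|(-\Delta)^{\alpha/4}u\|_2^2,\qquad u\in L^2(\R^n),
\]
is finite exactly on $H^{\alpha/2}=H^{\alpha/2}(\R^n)$. We denote the pointwise operator by
\[
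  \Lambda f:=\lim_{\epsilon\to0}\Lambda_\epsilon f,\qquad \Lambda_\epsilon f(x):=\int_{|x-y|>\epsilon}(f(x)-f(y))\,\nu(x-y)\,dy.
\]
If $\int|f|\phi<\infty$, then by Taylor's formula the limit exists locally uniformly on every open set where $f$ is $C^2$.

We use two classical facts about the unperturbed operator. First, by \cite{BG}, the convolution kernel $p_t$ of $\exp(-t(-\Delta)^{\alpha/2})$ satisfies
\begin{equation}\label{eq:stable}
  p_t(x)\sim t\,(t^{2/\alpha}+|x|^2)^{-(n+\alpha)/2},\qquad \lim_{t\to0}p_t(x)/t=\nu(x)\quad(x\neq0).
\end{equation}
In particular, $\phi\sim p_1\sim p_2$. This and the triangle inequality give
\begin{equation}\label{eq:phi}
  \phi*\phi\sim\phi,\qquad \phi(x)\phi(y)\lesssim\phi(x-y),\qquad \phi(x+z)\sim\phi(x)\ \text{ for }|z|\leq1.
\end{equation}
Second,
\begin{equation}\label{eq:power}
  \Lambda h_\gamma=\Phi(\gamma)\,h_{\gamma+\alpha}\quad\text{on }\R^n\setminus\{0\},\qquad -\alpha<\gamma\leq\tfrac{n-\alpha}2.
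\end{equation}
For $\gamma>0$ this comes from the Fourier transform of powers, and it extends by analyticity; see, e.g., \cite{Kw}. The Gamma quotient $\Phi$ is strictly increasing on this interval, and $\Phi(0)=0$; see \cite[Section~2.2]{BGJP} and \cite[Section~2.3]{JW}.

\subsection{From the channel to radial functions in $\R^n$}\label{ss:lift}

Consider the form
\[
  \ci[u]:=\frac12\iint\Big(\frac{u(x)}{h(x)}-\frac{u(y)}{h(y)}\Big)^2h(x)h(y)\,\nu(x-y)\,dx\,dy
\]
on $\D(\ci):=\{u\in L^2(\R^n):\ci[u]<\infty\}$. It is closed by Fatou's lemma, so $\D(\ci)$ is a Hilbert space with norm $(\ci[u]+\|u\|_2^2)^{1/2}$.

If $\psi\in C_c^\infty(\R^n)$ is constant near the origin, then $\psi h\in\D(\ci)$. Indeed, close to the diagonal the integrand is $O(|x-y|^{2-n-\alpha})$ and has bounded support. Elsewhere it is at most a multiple of $h(x)\phi(x)h(y)\phi(y)$, which is integrable because $-\alpha<\eta<n$. In particular, $\chi h\in\D(\ci)$ and $\ct\subset\D(\ci)$. Let $L\geq0$ be the self-adjoint operator of $\ci$.

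\begin{lemma}\label{lift}
  The radial functions reduce $L$. Under the identification of $u$ with $u(|\cdot|)$, the part of $L$ in this subspace is $\cl_{\kappa,\ell}$.
\end{lemma}

\begin{proof}
  Poisson's formula $\int_{\bs^{n-1}}\me{z\omega_1}d\omega=(2\pi)^{n/2}z^{1-n/2}I_{n/2-1}(z)$, with the counting measure if $n=1$, shows that
  \[
    p_\zeta^{(2)}(t,r,s)=\int_{\bs^{n-1}}(4\pi t)^{-n/2}\,\me{-|re_1-s\omega|^2/(4t)}\,d\omega.
  \]
  By subordination, $p_\zeta^{(\alpha)}(t,r,s)=\int_{\bs^{n-1}}p_t(re_1-s\omega)\,d\omega$. Hence \eqref{eq:stable} and dominated convergence give $\nu_\zeta(r,s)=\int_{\bs^{n-1}}\nu(re_1-s\omega)\,d\omega$. In polar coordinates, $\ci[u(|\cdot|)]=|\bs^{n-1}|\,\ci_{\zeta,\eta}[u]$, and the squared $L^2$-norms differ by the same factor. Since $\ci$ is invariant under $\mathrm O(n)$, the lemma follows.
\end{proof}

\section{Hardy perturbations of the stable kernel}\label{s:kernel}

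Let $\mathbb P_{x,y}^t$ be the law of the $\alpha$-stable bridge from $x$ to $y$ in time $t$ \cite{FPY}, multiplied by $p_t(x-y)$. For a Borel function $q$ of constant sign, let
\[
  p_t^q(x,y):=\int\exp\Big(\int_0^tq(X_\tau)\,d\tau\Big)\,d\mathbb P_{x,y}^t\in[0,\infty].
\]
If $q$ is bounded, then expanding the exponential gives the usual perturbation series. Thus $p^q_t$ is the heat kernel of $(-\Delta)^{\alpha/2}-q$, and it satisfies, at every point, the symmetry relation, the Chapman--Kolmogorov equation, and Duhamel's formula
\begin{equation}\label{eq:duhamel}
  p_t^q(x,y)=p_t(x-y)+\int_0^t\!\!\int p_\tau^q(x,z)\,q(z)\,p_{t-\tau}(z-y)\,dz\,d\tau.
\end{equation}
By monotone convergence, \eqref{eq:duhamel} holds for all $q\geq0$.

We put $K_t:=p_t^V$ and $V_k:=\kappa\,(h_\alpha\wedge k)$. As $k\to\infty$, the kernels $p_t^{V_k}$ increase to $K_t$ if $\kappa\geq0$. If $\kappa<0$, they are dominated by $p_t$ and decrease to $K_t$. So $K_t$, too, is symmetric and satisfies the Chapman--Kolmogorov equation everywhere. The symmetries of the stable process and of $V$ give
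\begin{equation}\label{eq:scaling}
  K_t(ROx,ROy)=R^{-n}K_{t/R^\alpha}(x,y),\qquad R>0,\ O\in\mathrm O(n).
\end{equation}

Theorem~\ref{main} will follow by integrating the next estimate over spheres. It was first obtained in \cite{BGJP,JW,CKSV}, and we prove it in Subsections~\ref{ss:upper}--\ref{ss:cont}.

\begin{theorem}\label{whole}
  The function $K_t(x,y)$ is jointly continuous in $t>0$ and $x,y\in\R^n\setminus\{0\}$, and
  \[
    K_t(x,y)\sim W_t(|x|)\,W_t(|y|)\,p_t(x-y).
  \]
\end{theorem}

\section{Quadratic forms and barriers}\label{s:forms}

\subsection{Identification of the heat kernel}

\begin{lemma}\label{core}
  \textup{(1)} If $u\in L^2(\R^n)$ vanishes near the origin, then
  \begin{equation}\label{eq:gsr}
    \ce[u]=\ci[u]+\int Vu^2,
  \end{equation}
  where both sides may be infinite.\\
  \textup{(2)} Every non-negative $v\in\D(\ci)$ is a limit in $\D(\ci)$ of non-negative functions from $\ct$. In particular, $\ct$ is dense in $\D(\ci)$.\\
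  \textup{(3)} $K_t$ is the integral kernel of $\me{-tL}$.
\end{lemma}

\begin{proof}
  (1) We integrate the identity
  \begin{multline*}
    (u(x)-u(y))^2=\Big(\frac{u(x)}{h(x)}-\frac{u(y)}{h(y)}\Big)^2h(x)h(y)\\
    +u(x)^2\Big(1-\frac{h(y)}{h(x)}\Big)+u(y)^2\Big(1-\frac{h(x)}{h(y)}\Big)
  \end{multline*}
  against $\frac12\nu(x-y)$ over $\{|x-y|>\epsilon\}$. The last two terms are absolutely integrable, because scaling gives $\int_{|x-y|>\epsilon}(1+h(y)/h(x))\nu(x-y)\,dy\lesssim\epsilon^{-\alpha}+|x|^{-\alpha}$. They contribute $\int u^2\,\Lambda_\epsilon h/h$. By \eqref{eq:power},
  \[
    \Lambda_\epsilon h(x)/h(x)=|x|^{-\alpha}\Lambda_{\epsilon/|x|}h(e_1)\to V(x)\quad\text{as }\epsilon\to0,
  \]
  uniformly on the support of $u$. The other two integrals converge monotonically.

  (2) Let $\mathcal C$ be the closure of $\{v\in\ct:v\geq0\}$ in $\D(\ci)$. It is convex, hence weakly closed. It therefore contains the $L^2$-limit of any sequence in $\mathcal C$ on which $\ci$ is bounded.

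  Let $0\leq v\in\D(\ci)$. If $v$ vanishes on some $B_\delta$, then $v\in H^{\alpha/2}$ by (1). Cutting off at infinity and mollifying, we approximate $v$ in $H^{\alpha/2}$ by non-negative test functions vanishing on $B_{\delta/2}$. By (1) they converge in $\D(\ci)$, so $v\in\mathcal C$.

  In general, let $v_{k,\epsilon}:=(1-\chi(\cdot/\epsilon))\,(v\wedge kh)$. From the definition of $\ci$ and scaling,
  \[
    \ci[v_{k,\epsilon}]\leq2\ci[v]+2k^2\,\ci[\chi(\cdot/\epsilon)h]=2\ci[v]+2k^2\epsilon^{n-\alpha-2\eta}\,\ci[\chi h].
  \]
  Thus $v_{k,\epsilon}\in\mathcal C$. Since $2\eta\leq n-\alpha$, the bound is uniform in $\epsilon<1$, so $v\wedge kh\in\mathcal C$. Since $\ci[v\wedge kh]\leq\ci[v]$, also $v\in\mathcal C$. Finally, the positive and negative parts of any element of $\D(\ci)$ lie in $\D(\ci)$, so $\ct$ is dense.

  (3) Part (2) with $\eta=0$ says that $\ct$ is dense in $H^{\alpha/2}$. Part (1) with $\eta=\frac{n-\alpha}2$ gives Hardy's inequality $\kappa_{\rm c}\int h_\alpha u^2\leq\ce[u]$ on $\ct$. As $\ci$ is closed, it follows that $H^{\alpha/2}\subset\D(\ci)$ and that \eqref{eq:gsr} holds on $H^{\alpha/2}$.

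  We now apply the monotone convergence theorem for forms \cite[Theorems~3.1 and~3.2]{Simon}: if non-negative closed forms with a common dense domain converge monotonically on it to a closable form, then their semigroups converge strongly to the semigroup of its closure. The forms $\ce[u]-\int V_ku^2$ on $H^{\alpha/2}$ are closed, lie between $\ce$ and $\ci$, and converge monotonically to $\ci|_{H^{\alpha/2}}$. By (2), the closure of the limit is $\ci$. So $p_t^{V_k}f\to\me{-tL}f$ in $L^2$ for $0\leq f\in L^2$, while $p_t^{V_k}f\to K_tf$ pointwise.
\end{proof}

\begin{remark}\label{friedrichs}
  For $u\in C_c^\infty(\R_+)$, Bochner's relation \cite[p.~72]{Stein} gives $\|(-\Delta)^{\alpha/4}[u]_{\ell,m}\|_{L^2(\R^d)}^2=\ce[u(|\cdot|)]/|\bs^{n-1}|$. By \eqref{eq:gsr}, the Hardy form of $[u]_{\ell,m}$ equals $\ci_{\zeta,\eta}[u]$. Averaging over $\mathrm O(n)$ in Lemma~\ref{core}(2) shows that $C_c^\infty(\R_+)$ is a core for $\ci_{\zeta,\eta}$. Hence $\cl_{\kappa,\ell}$ is the Friedrichs extension.
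\end{remark}

\subsection{A comparison principle}

\begin{lemma}\label{comparison}
  Let $w\in\D(\ci)\cap C^2(\R^n\setminus\{0\})$ and $\lambda\in\R$. If $g:=(\Lambda-V+\lambda)w\geq0$ on $\R^n\setminus\{0\}$, then for each $t>0$,
  \[
    \me{-\lambda t}K_tw+\int_0^t\me{-\lambda\tau}K_\tau g\,d\tau\leq w\quad\text{a.e.}
  \]
\end{lemma}

\begin{proof}
  For $v\in\ct$, the symmetry of the integrand and \eqref{eq:power} give
  \begin{align*}
    \ci(w,v)&=\lim_{\epsilon\to0}\int v(x)\int_{|x-y|>\epsilon}\Big(w(x)\frac{h(y)}{h(x)}-w(y)\Big)\nu(x-y)\,dy\,dx\\
    &=\lim_{\epsilon\to0}\int v\Big(\Lambda_\epsilon w-\frac wh\Lambda_\epsilon h\Big)=\int v\,(\Lambda-V)w.
  \end{align*}
  By Lemma~\ref{core}(2) and Fatou's lemma, $\ci(w,v)+\lambda\langle w,v\rangle\geq\int gv$ for all $0\leq v\in\D(\ci)$. This applies to $v_\tau:=\me{-\lambda\tau}K_\tau f$, where $\tau>0$ and $0\leq f\in L^2$. Therefore
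  \[
    -\frac d{d\tau}\langle w,v_\tau\rangle=\ci(w,v_\tau)+\lambda\langle w,v_\tau\rangle\geq\int gv_\tau.
  \]
  We integrate over $\tau\in(0,t)$ and use the symmetry of $K_\tau$. Since $f\geq0$ is arbitrary, the claim follows.
\end{proof}

\subsection{The barriers}

From now on we compose non-negative kernels as operators, and functions of one variable act by multiplication. Until Subsection~\ref{ss:cont}, inequalities between kernels are meant almost everywhere. By Tonelli's theorem they are preserved by composition and by integration in time.

Let $P(x,y):=\phi(x-y)$. We want to show that $K_1\sim G$, where
\[
  G:=WPW,\qquad\text{that is,}\qquad G(x,y)=W(x)\,\phi(x-y)\,W(y).
\]
Fix $\sigma\in(0,\alpha)$ so close to $\alpha$ that
\begin{equation}\label{eq:sigma}
  \eta+\sigma>0,\qquad\text{and}\qquad \eta+\sigma\geq\alpha\ \text{ if }\eta>0.
\end{equation}
Put $\rho(x):=(1\wedge|x|)^{-\sigma}$. Then $\rho\geq1$, $\rho W\geq1$, and $\one_{B_\delta}\leq\delta^\sigma\rho$ for $0<\delta<1$. The following estimates are the heart of the proof.

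\begin{proposition}\label{key}
  We have
  \begin{equation}\label{eq:super}
    \int_0^1K_\tau\,\rho\,G\,d\tau\lesssim G
  \end{equation}
  and
  \begin{equation}\label{eq:sub}
    K_\tau G\gtrsim G,\qquad 0<\tau\leq1.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $\beta:=\eta+\sigma-\alpha\in(-\alpha,\eta)$. For fixed $y\in\R^n$ define
  \[
    w_\pm:=(1-\chi)\,\phi_y+\phi(y)\,\chi\,(2h\pm h_\beta).
  \]
  All constants below are independent of $y$. On $B_1$ we have $h_\beta\leq h$ and $\phi_y\sim\phi(y)$, so
  \begin{equation}\label{eq:wsize}
    w_\pm\sim W\phi_y.
  \end{equation}
  Moreover, $w_\pm\in\D(\ci)$. Indeed, $\chi h\in\D(\ci)$ and $(1-\chi)\phi_y\in H^1$. With $\psi:=(\chi-\chi(2\,\cdot))h_\beta\in\ct$, we have $\chi h_\beta=\sum_{j\geq0}2^{j\beta}\psi(2^j\cdot)$, and the series converges in $H^{\alpha/2}$ because $\beta<\frac{n-\alpha}2$.

  We compute $(\Lambda-V)w_\pm$. The function $f:=(1-\chi)\phi_y$ satisfies $|f|+|\nabla^2f|+|Vf|\lesssim\phi_y$. Using Taylor's formula for jumps shorter than $1$, the bound $\nu\lesssim\phi$ for the longer ones, and \eqref{eq:phi}, we get
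  \[
    |(\Lambda-V)f|\lesssim\phi_y+\phi*\phi_y\lesssim\phi_y.
  \]
  Next, for $\gamma\in\{\beta,\eta\}$,
  \[
    \Lambda(\chi h_\gamma)=\Phi(\gamma)\,\chi h_{\gamma+\alpha}+O(\phi).
  \]
  Indeed, for $0<|x|<1/4$, \eqref{eq:power} shows that the error equals $\int(1-\chi(z))h_\gamma(z)\nu(x-z)\,dz$, which is bounded since $\gamma>-\alpha$. For $|x|\geq1/4$ both terms are $O(\phi)$, since $\chi h_\gamma$ is integrable, compactly supported, and smooth off the origin. As $\phi(y)\phi\lesssim\phi_y$, we arrive at
  \[
    \mp(\Lambda-V)w_\pm=\big(\Phi(\eta)-\Phi(\beta)\big)\,\phi(y)\,\chi h_{\eta+\sigma}+O(\phi_y)\geq(2c\rho W-C)\,\phi_y
  \]
  with constants $c,C>0$. Here we used $\Phi(\beta)<\Phi(\eta)$ and $\chi h_{\eta+\sigma}=\rho W+O(1)$.

  By \eqref{eq:sigma}, $c\rho W\geq C$ on a neighborhood of the origin. Outside of it, $W$ is bounded away from zero. So by \eqref{eq:wsize} there is a constant $\lambda>0$ with
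  \[
    \mp(\Lambda-V)w_\pm+\lambda w_\pm\geq c\,\rho W\phi_y\quad\text{on }\R^n\setminus\{0\}.
  \]
  Lemma~\ref{comparison}, applied to $(w_-,\lambda)$ and to $(-w_+,-\lambda)$, yields
  \[
    c\,\me{-\lambda}\int_0^1K_\tau(\rho W\phi_y)\,d\tau\leq w_-\qquad\text{and}\qquad K_\tau w_+\geq\me{-\lambda\tau}w_+.
  \]
  It remains to use \eqref{eq:wsize} and multiply by $W(y)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

The first three subsections prove Theorem~\ref{whole}.

\subsection{The upper bound}\label{ss:upper}

We average the Chapman--Kolmogorov equation in time:
\begin{equation}\label{eq:ck}
  K_1=3\int_0^{1/3}K_\tau K_{1-\tau}\,d\tau.
\end{equation}
For $0<\epsilon<1$, let
\[
  M(\epsilon):=\esssup_{|x|\vee|y|\geq\epsilon}\frac{K_1(x,y)}{G(x,y)}.
\]
By symmetry, it suffices to take the supremum over $|y|\geq\epsilon$, and we only consider such $y$.

\smallskip
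\emph{Step 1: $M(\epsilon)$ is finite.} If $\kappa\leq0$, then for $\tau\leq1/3$,
\[
  K_{1-\tau}(z,y)\leq p_{1-\tau}(z-y)\lesssim_\epsilon\rho(z)G(z,y),
\]
and the claim follows from \eqref{eq:ck} and \eqref{eq:super}.

If $\kappa>0$, let $q:=V\one_{B_{\epsilon/2}}$. Since $V-q$ is non-negative and bounded, $p_\tau^q\leq K_\tau$ and $K_1\lesssim_\epsilon p_1^q$. By \eqref{eq:sigma}, $q\lesssim\rho W$. By \eqref{eq:stable}, $p_{1-\tau}(z-y)\lesssim_\epsilon\phi(z-y)$ for $z\in B_{\epsilon/2}$ and $0<\tau<1$. Since $W\geq1$ in this case, \eqref{eq:duhamel} and \eqref{eq:super} give
\[
  K_1(x,y)\lesssim_\epsilon G(x,y)+\int_0^1(K_\tau\rho G)(x,y)\,d\tau\lesssim G(x,y).
\]

\emph{Step 2: $M$ is bounded.} For $1\leq R\leq3^{1/\alpha}$ we have $G(Rz,Ry)\sim G(z,y)$, and the dilation by $R$ moves points away from the origin. Hence, by \eqref{eq:scaling}, for $1/3\leq t\leq1$ and $0<\delta<1$,
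\[
  K_t(z,y)\lesssim\big(M(\epsilon)\one_{|z|<\delta}+M(\delta)\one_{|z|\geq\delta}\big)G(z,y)\leq\big(\delta^\sigma M(\epsilon)+M(\delta)\big)\rho(z)G(z,y).
\]
Inserting this into \eqref{eq:ck} and using \eqref{eq:super}, we obtain
\[
  M(\epsilon)\leq C\big(\delta^\sigma M(\epsilon)+M(\delta)\big)
\]
with $C$ independent of $\epsilon$ and $\delta$. Fix $\delta$ with $C\delta^\sigma\leq1/2$. By Step~1, $M(\epsilon)\leq2CM(\delta)<\infty$ for all $\epsilon$. Thus $K_1\lesssim G$.

\subsection{The lower bound}

Let $A:=\int_0^{1/3}K_\tau\,d\tau$. By Proposition~\ref{key}, $AG\gtrsim G$, whereas $A\one_{B_\delta}G\leq\delta^\sigma A\rho G\lesssim\delta^\sigma G$. So we can fix $\delta\in(0,1)$, depending only on $n,\alpha,\eta$, such that $E:=\one_{\R^n\setminus B_\delta}$ satisfies $AEG\gtrsim G$. We cancel the factor $W$ on the right, use $EW\sim E$, and transpose. This gives
\begin{equation}\label{eq:escape}
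  AEP\gtrsim WP\qquad\text{and}\qquad PEA\gtrsim PW.
\end{equation}
Next, we claim that
\begin{equation}\label{eq:interior}
  K_t\gtrsim EPE,\qquad 1/3\leq t\leq1.
\end{equation}
For $\kappa\geq0$ this holds because $K_t(x,y)\geq p_t(x-y)$. For $\kappa<0$, let $K^{\rm c}$ be the kernel with coupling constant $\kappa_{\rm c}$, and choose $\theta\in(0,1)$ with $\theta\kappa+(1-\theta)\kappa_{\rm c}=0$. H\"older's inequality for $\mathbb P_{x,y}^t$ gives
\[
  p_t(x-y)\leq p_t^{V_k}(x,y)^\theta\,K_t^{\rm c}(x,y)^{1-\theta}.
\]
By Subsection~\ref{ss:upper} and scaling, $K_t^{\rm c}(x,y)\lesssim p_t(x-y)$ for $|x|,|y|\geq\delta$ and $1/3\leq t\leq1$. Letting $k\to\infty$, we get \eqref{eq:interior}.

The Chapman--Kolmogorov equation, \eqref{eq:interior}, and \eqref{eq:escape} now yield
\[
  K_1=9\int_0^{1/3}\!\!\int_0^{1/3}K_\tau K_{1-\tau-\tau'}K_{\tau'}\,d\tau\,d\tau'\gtrsim AEPEA\gtrsim WPEA\gtrsim WPW=G.
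\]

\subsection{Continuity}\label{ss:cont}

Since $2\eta<n$, the upper bound shows that $K_1(x,\cdot)\in L^2$ for a.e.~$x$. By \eqref{eq:scaling}, $K_t(e_1,\cdot)\in L^2$ for arbitrarily small $t$. By the Chapman--Kolmogorov equation and Lemma~\ref{core}(3), $K_{t+\tau}(e_1,\cdot)=\me{-\tau L}K_t(e_1,\cdot)$ for such $t$ and all $\tau>0$. Hence $t\mapsto K_t(e_1,\cdot)$ is a continuous map from $\R_+$ to $L^2$. Moreover,
\[
  K_t(ROe_1,z)=R^{-n}K_{t/R^\alpha}(e_1,O^{-1}z/R),
\]
and dilations and orthogonal maps act strongly continuously on $L^2$. So $(t,x)\mapsto K_t(x,\cdot)\in L^2$ is continuous for $t>0$ and $x\neq0$. Consequently,
\[
  K_t(x,y)=\langle K_{t/2}(x,\cdot),K_{t/2}(y,\cdot)\rangle
\]
is jointly continuous. In particular, $K_1\sim G$ holds at all $x,y\neq0$, and \eqref{eq:scaling} completes the proof of Theorem~\ref{whole}.\qed

\subsection{Conclusion for $\alpha<2$}

By Lemmas~\ref{lift} and~\ref{core}(3),
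\[
  \me{-t\cl_{\kappa,\ell}}(r,s)=\int_{\bs^{n-1}}K_t(re_1,s\omega)\,d\omega,\qquad
  \me{-t\cl_{0,\ell}}(r,s)=\int_{\bs^{n-1}}p_t(re_1-s\omega)\,d\omega.
\]
The weights in Theorem~\ref{whole} are radial, so that theorem gives \eqref{eq:main1} and the joint continuity.

To prove \eqref{eq:main2}, put $a:=(t^{2/\alpha}+(r-s)^2)^{1/2}$ and $b:=\sqrt{rs}/a$. Since $|re_1-s\omega|^2=(r-s)^2+rs|e_1-\omega|^2$, we get from \eqref{eq:stable}
\[
  \me{-t\cl_{0,\ell}}(r,s)\sim\frac t{a^{n+\alpha}}\int_{\bs^{n-1}}\frac{d\omega}{(1+b^2|e_1-\omega|^2)^{(n+\alpha)/2}}\sim\frac t{a^{n+\alpha}(1+b)^{n-1}}.
\]
The last step is clear for $n=1$. For $n\geq2$, the integral is comparable to
\[
  b^{1-n}\int_0^b(1+v^2)^{-(n+\alpha)/2}v^{n-2}\,dv\sim(1+b)^{1-n}.
\]
As $a\sim t^{1/\alpha}+|r-s|$ and $a(1+b)\sim t^{1/\alpha}+r+s$, we conclude that
\[
  \me{-t\cl_{0,\ell}}(r,s)\sim\frac t{(t^{1/\alpha}+|r-s|)^{1+\alpha}\,(t^{1/\alpha}+r+s)^{n-1}}.
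\]
Distinguishing between $|r-s|\geq t^{1/\alpha}$ and $|r-s|<t^{1/\alpha}$ gives \eqref{eq:main2}.

\subsection{Conclusion for $\alpha=2$}\label{ss:two}

By definition, $\me{-t\cl_{\kappa,\ell}}(r,s)=(rs)^{-\eta}p_{\zeta-\eta}^{(2)}(t,r,s)$, which is jointly continuous. For $\mu\geq1/2$, the positivity of $I_{\mu-1/2}$ and its asymptotics at $0$ and $\infty$ give $I_{\mu-1/2}(z)\sim_\mu z^{\mu-1/2}(1+z)^{-\mu}\me{z}$ on $\R_+$. Hence, by \eqref{eq:bessel},
\[
  p_\mu^{(2)}(t,r,s)\sim_\mu t^{-1/2}(rs+t)^{-\mu}\,\me{-(r-s)^2/(4t)}.
\]
For $\mu=\zeta$ this is \eqref{eq:main4}, and for $\mu=\zeta-\eta$ it shows that
\[
  \me{-t\cl_{\kappa,\ell}}(r,s)\sim\Big(1\wedge\frac{rs}t\Big)^{-\eta}\me{-t\cl_{0,\ell}}(r,s).
\]
By scaling we may take $t=1$. Then
\[
  (1\wedge r)(1\wedge s)\leq1\wedge rs\leq(1\wedge r)(1\wedge s)(1+|r-s|).
\]
Since $(1+|r-s|)^{|\eta|}\lesssim\me{(r-s)^2/8}$, the bounds \eqref{eq:main3} follow from \eqref{eq:main4}. This completes the proof of Theorem~\ref{main}.\qed

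\begin{thebibliography}{99}

\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, \emph{Some theorems on stable processes}, Trans. Amer. Math. Soc. \textbf{95} (1960), 263--273.

\bibitem{BBC} K.~Bogdan, K.~Burdzy, and Z.-Q. Chen, \emph{Censored stable processes}, Probab. Theory Related Fields \textbf{127} (2003), 89--152.

\bibitem{BGJP} K.~Bogdan, T.~Grzywny, T.~Jakubowski, and D.~Pilarczyk, \emph{Fractional Laplacian with Hardy potential}, Comm. Partial Differential Equations \textbf{44} (2019), 20--50; arXiv:1710.08378.

\bibitem{BJM} K.~Bogdan, T.~Jakubowski, and K.~Merz, \emph{Hardy perturbations of subordinated Bessel heat kernels}, arXiv:2409.02853.

\bibitem{BMgs} K.~Bogdan and K.~Merz, \emph{Ground state representation for the fractional Laplacian with Hardy potential in angular momentum channels}, arXiv:2305.00881.

\bibitem{BM} K.~Bogdan and K.~Merz, \emph{Heat kernel bounds for the fractional Laplacian with Hardy potential in angular momentum channels}, arXiv:2506.08115.

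\bibitem{BS} A.~N. Borodin and P.~Salminen, \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed., Birkh\"auser, 2002.

\bibitem{CKSV} S.~Cho, P.~Kim, R.~Song, and Z.~Vondra\v cek, \emph{Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings}, J. Math. Pures Appl. \textbf{143} (2020), 208--256; arXiv:1809.01782.

\bibitem{DKK} B.~Dyda, A.~Kuznetsov, and M.~Kwa\'snicki, \emph{Fractional Laplace operator and Meijer G-function}, Constr. Approx. \textbf{45} (2017), 427--448; arXiv:1509.08529.

\bibitem{FPY} P.~Fitzsimmons, J.~Pitman, and M.~Yor, \emph{Markovian bridges: construction, Palm interpretation, and splicing}, Seminar on Stochastic Processes 1992, Birkh\"auser, 1993, 101--134.

\bibitem{FLS} R.~L. Frank, E.~H. Lieb, and R.~Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{21} (2008), 925--950.

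\bibitem{FS} R.~L. Frank and R.~Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008), 3407--3430.

\bibitem{JS} T.~Jakubowski and K.~Szczypkowski, \emph{Invariant and super-median functions for perturbed heat kernels}, arXiv:2610.24860.

\bibitem{JW} T.~Jakubowski and J.~Wang, \emph{Heat kernel estimates of fractional Schr\"odinger operators with negative Hardy potential}, Potential Anal. \textbf{53} (2020), 997--1024; arXiv:1809.02425.

\bibitem{KSS} D.~Kinzebulatov, Yu.~A. Sem\"enov, and K.~Szczypkowski, \emph{Heat kernel of fractional Laplacian with Hardy drift via desingularizing weights}, arXiv:1904.07363.

\bibitem{Kw} M.~Kwa\'snicki, \emph{Fractional Laplace operator and its properties}, Handbook of Fractional Calculus with Applications, Vol.~1, De Gruyter, 2019.

\bibitem{MNS} G.~Metafune, L.~Negro, and C.~Spina, \emph{Sharp kernel estimates for elliptic operators with second-order discontinuous coefficients}, J. Evol. Equ. \textbf{18} (2018), 467--514.

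\bibitem{Simon} B.~Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. \textbf{28} (1978), 377--385.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Yafaev} D.~Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
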